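\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
 \newtheorem{example}[theorem]{Example}
 \newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mbar}{\overline{M}{}^2}
\newcommand{\Mca}{M_{\mathrm c}}
\newcommand{\Ec}{\E_{\mathrm c}}
\newcommand{\omegac}{\omega_{\mathrm c}}
\newcommand{\thetac}{\theta_{\mathrm c}}
\newcommand{\rhoc}{\rho_{\mathrm c}}
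\newcommand{\dsc}{ds^2_{\mathrm c}}

\title[Caustics of flat fronts]{A short proof of the characterization\\
 of flat fronts by their caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kokubu, Rossman, Umehara and Yamada characterized the weakly complete flat
fronts in hyperbolic $3$-space with finitely many regular ends by means of
their caustics. We give a short proof, which handles all ends of the caustic
at once and uses no series expansions. The point is that the regularity
conditions on the front and on the caustic both say that one matrix function
is meromorphic.

The proof also shows that one implication needs a hypothesis left tacit in
the original: no umbilic point, possibly branched, has been deleted from the
domain. We determine exactly what holds without it. The two companion
theorems, on completeness and on orientability, are reproved as well.
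\end{abstract}
\maketitle

\section{Introduction}
A smooth map $f\colon M^2\to H^3$ of a connected surface into hyperbolic
$3$-space is called a \emph{front} when it comes with a unit normal field
$\nu$ for which $(f,\nu)$ is an immersion. When the normal is given only up
to sign, as a Legendrian immersion into $P(T^*H^3)$, one speaks of a
\emph{p-front}. In the hyperboloid model, the \emph{parallel fronts} of a
front $f$ are
\[
   f_t=(\cosh t)f+(\sinh t)\nu\qquad(t\in\R),
\]
and $f$ is \emph{flat} if, near each point, some $f_t$ is an immersion of
zero Gaussian curvature. A non-umbilic point $p$ of a flat front is singular
for $f_t$ at exactly one value $t=t(p)$. The \emph{caustic} of $f$ is the map
\[
   C_f\colon \Mca=M^2\setminus\{\text{umbilics}\}\longrightarrow H^3,
   \qquad C_f(p)=f_{t(p)}(p).
\]

G\'alvez, Mart\'\i nez and Mil\'an \cite{GMM} represented flat surfaces by
holomorphic curves $\E$ in $\SL(2,\C)$, and Kokubu, Umehara and Yamada
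\cite{KUY} extended this to fronts. Roitman \cite{R} found that caustics are
again flat. Kokubu, Rossman, Umehara and Yamada \cite{KRUY} then proved three
global theorems, culminating in the characterization stated as
Theorem~\ref{thm:C} below. Our aim is a short proof of that characterization.
We keep their lettering and reprove the other two theorems as well.

Section~\ref{sec:prelim} recalls the lift $\E$ and its canonical $1$-forms
$\omega,\theta$. A flat front or p-front is \emph{weakly complete} if the
metric $|\omega|^2+|\theta|^2$ is complete, and of \emph{finite type} if this
metric has finite total curvature. Section~\ref{sec:complete}, which is not
used afterwards, proves:

\begin{introtheorem}\label{thm:A}
Completeness of a flat front implies weak completeness and finite type. If a
flat front $f$ is weakly complete and of finite type, then $f_t$ is complete
for all but finitely many $t\in\R$.
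\end{introtheorem}

In Section~\ref{sec:caustic} we construct the lift of the caustic, after
recording:

\begin{introtheorem}\label{thm:B}
The domain of a flat p-front is orientable.
\end{introtheorem}

Section~\ref{sec:end} deals with ends. An end that is conformally a punctured
disc is called a \emph{puncture}, and it is \emph{regular} if both hyperbolic
Gauss maps are meromorphic there. We call a puncture of $M^2$ a \emph{hidden
umbilic} if $\E$ extends holomorphically across it and $\omega,\theta$ have
different orders there. This is not an end in any geometric sense, since $f$
extends smoothly across it. It is an umbilic point, or a branch point, that
has been left out of the domain.

\begin{introtheorem}\label{thm:C}
Let $f\colon M^2\to H^3$ be a flat front that is not totally umbilic, and
consider the following conditions.
\begin{enumerate}
\item[(1)] $M^2$ is biholomorphic to $\Mbar\setminus\{p_1,\dots,p_n\}$ with
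 $\Mbar$ a compact Riemann surface, every $p_j$ is regular, and $f$ is weakly
 complete.
\item[(2)] $C_f$ is a weakly complete p-front of finite type with only
 regular ends.
\end{enumerate}
Then {\rm(1)} implies {\rm(2)}, and {\rm(2)} implies {\rm(1)} provided that
$f$ has no hidden umbilic. With no proviso at all, {\rm(2)} is equivalent to:
\begin{enumerate}
\item[(1$'$)] $M^2$ is biholomorphic to $\Mbar\setminus\{p_1,\dots,p_n\}$
 with $\Mbar$ a compact Riemann surface, every $p_j$ is regular, and every
 $p_j$ is either a weakly complete end or a hidden umbilic.
\end{enumerate}
\end{introtheorem}

\begin{remark*}
1) The proviso is not stated in \cite{KRUY}. It enters the proof there through
the normalization that the two Gauss maps agree at each $p_j$. Without it the
implication (2)$\Rightarrow$(1) is false: deleting an umbilic point leaves the
caustic unchanged and destroys weak completeness (Example~\ref{ex}). Since (1)
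itself rules out hidden umbilics, Theorem~\ref{thm:C} establishes the
equivalence of (1) and (2) for every front for which it is true.

2) The proof of (1)$\Rightarrow$(2) in \cite{KRUY} expands the data of the
caustic in series, separately at umbilics and at two classes of ends. The
proof of (2)$\Rightarrow$(1) rests on \cite[Proposition~3.2]{KRUY}, which uses
an auxiliary surface of mean curvature one, a theorem of Bryant
\cite[Proposition~4]{Br} and the completeness lemma \cite[Lemma~9.6]{O}.
Propositions~\ref{prop:reg} and~\ref{prop:comp} replace all of this. The
expansions do yield finer information, such as multiplicities of ends, which
is developed in \cite{KRUY2} and is not needed for Theorem~\ref{thm:C}. We
know of no other earlier proof.

3) No result of \cite{KRUY} is used. Beyond textbook material, including the
great Picard theorem, we quote only the representation formula and Huber's
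theorem (Facts~\ref{fact:rep} and~\ref{fact:huber}), both of which \cite{KRUY}
also uses.
\end{remark*}

\section{Preliminaries}\label{sec:prelim}
We use the model $H^3=\{aa^*\,;\,a\in\SL(2,\C)\}$ and write
\[
   e_3=\diag(1,-1),\qquad D(\lambda)=\diag(\lambda,\lambda^{-1}).
\]

\begin{fact}[{\cite{GMM}, \cite[Section~2]{KUY}}]\label{fact:rep}
For a flat front $f$ with unit normal $\nu$ on a simply connected surface,
there are a complex structure and a holomorphic immersion $\E$ into
$\SL(2,\C)$ such that
\begin{equation}\label{eq:lift}
   f=\E\E^*,\qquad \nu=\E e_3\E^*,\qquad
   \E^{-1}d\E=\begin{pmatrix}0&\theta\\ \omega&0\end{pmatrix}.
\end{equation}
Conversely, every holomorphic immersion $\E$ with $\E^{-1}d\E$ off-diagonal
defines a flat front in this way, with first fundamental form
$|\omega+\bar\theta|^2$.
\end{fact}

We call $\E$ a \emph{lift} of $(f,\nu)$.

\begin{lemma}\label{lem:unique}
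Let $\E$ and $\E k$ be lifts of $(f,\nu)$ and $(f,\pm\nu)$ on a connected open
set. Then $k$ is a constant matrix in $\SU(2)$, diagonal for the sign $+$ and
off-diagonal for the sign $-$. In particular, the two lifts induce the same
complex structure.
\end{lemma}
\begin{proof}
The shape of $k$ follows from $kk^*=1$ and $ke_3k^*=\pm e_3$. In
\[
   (\E k)^{-1}d(\E k)=k^{-1}(\E^{-1}d\E)k+k^{-1}dk,
\]
the last term is diagonal and the other two are off-diagonal. So $dk=0$.
\end{proof}

Hence the domain $M^2$ of any flat front is a Riemann surface. The lift is
defined on its universal cover, and deck transformations multiply it on the
right by constants $D(e^{is})$, $s\in\R$. Set
\[
   Q=\omega\theta,\qquad \rho=\theta/\omega,\qquad
   ds^2_{1,1}=|\omega|^2+|\theta|^2 .
\]
Then $Q$, $|\rho|$ and the Riemannian metric $ds^2_{1,1}$ are single-valued on
$M^2$. The \emph{umbilics} are the zeros of $Q$. The \emph{column ratios} of
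a matrix $B$ are $B_{11}/B_{21}$ and $B_{12}/B_{22}$. Those of $\E$ are the
\emph{hyperbolic Gauss maps} $G$ and $G_*$, which are also single-valued. For
ratios, we count the constant $\infty$ as meromorphic.

We shall use the following rule repeatedly:
\begin{equation}\label{eq:gauge}
\begin{gathered}
   \text{if}\quad B=A\,D(\lambda)\quad\text{and}\quad
   A^{-1}dA=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix},\\
   \text{then}\quad
   B^{-1}dB=\begin{pmatrix}\alpha+d\log\lambda&\lambda^{-2}\beta\\
            \lambda^2\gamma&-\alpha-d\log\lambda\end{pmatrix}.
\end{gathered}
\end{equation}
For example, $\E D(e^{t/2})$ is a lift of $f_t$, whose first fundamental form
is therefore
\begin{equation}\label{eq:dst}
   ds_t^2=|e^t\omega+e^{-t}\bar\theta|^2 .
\end{equation}
It degenerates exactly where $|\rho|=e^{2t}$.

A metric $h|dz|^2$, $z=x+iy$, has $K\,dA=-\frac12\Delta\log h\,dx\,dy$. For
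$ds^2_{1,1}$ this gives
\begin{equation}\label{eq:curv}
   -2K\,dA=\frac{4|\rho'|^2}{(1+|\rho|^2)^2}\,dx\,dy .
\end{equation}
So finite type means that $\rho$ has finite spherical area, counted with
multiplicity.

\begin{fact}[{Huber \cite{H}; see also \cite[Appendix]{UY1}}]
\label{fact:huber}
A connected Riemann surface carrying a complete conformal metric with
$\int|K|\,dA<\infty$ is biholomorphic to a compact Riemann surface with
finitely many points removed.
\end{fact}

A metric on such a surface is complete if and only if it is \emph{complete at}
each puncture $p$, meaning that every path tending to $p$ has infinite length.
The end $p$ of a flat front is \emph{weakly complete} if $ds^2_{1,1}$ is
complete at $p$. We write $U^*$ for a punctured disc about $0\in\C$, shrunk
whenever necessary.

\section{Completeness and weak completeness}\label{sec:complete}
A front is \emph{complete} if its first fundamental form agrees with a
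complete Riemannian metric outside a compact set. For Theorem~\ref{thm:A} we
need only know that $|\rho|$ has a limit at each end. This follows from the
classical length--area method.

\begin{lemma}\label{lem:limit}
If a flat front on $U^*$ is of finite type, then $|\rho|$ has a limit in
$[0,\infty]$ at $0$.
\end{lemma}
\begin{proof}
Suppose not. By the intermediate value theorem, $\Gamma_s=\{|\rho|=s\}$
accumulates at $0$ for every $s$ in some open interval $I\subset(0,\infty)$.
For all but countably many $s$, it is a properly embedded $1$-manifold along
which $d\arg\rho$ never vanishes. In the local coordinates
$(|\rho|,\arg\rho)$, the spherical area of $\rho$ is
\[
   \int_0^\infty\frac{4s\,L(s)}{(1+s^2)^2}\,ds,\qquad
   L(s)=\int_{\Gamma_s}|d\arg\rho| .
\]
So we can choose two such values $s_1\ne s_2$ in $I$ with $L(s_j)<\infty$.

Let $e^{2\pi i\mu}$, $\mu\in\R$, be the multiplier of $\rho$ around $0$. A
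compact component of $\Gamma_{s_j}$ is a Jordan curve, so it contributes to
$L(s_j)$ a positive element of the closed discrete set
$2\pi(\Z+\{0,\pm\mu\})$. Hence there are only finitely many compact
components. It follows that $\Gamma_{s_j}$ meets every sufficiently small
circle $|z|=r$. Otherwise it would miss a sequence of circles shrinking to
$0$, and infinitely many of the annuli between them would contain a compact
component.

Thus the image under $\rho$ of every small circle has spherical length at
least some fixed $\delta>0$. By the Cauchy--Schwarz inequality, the area is at
least $\int_0^\varepsilon\delta^2(2\pi r)^{-1}dr=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For the first assertion we adapt arguments from \cite[Lemma~3.3]{KUY} and
\cite[Section~1]{UY2}. Let $f$ be complete. As $ds_0^2\le2ds^2_{1,1}$, it is
weakly complete. Outside a compact set $|\rho|\neq1$, so
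$\max(|\omega|^2,|\theta|^2)\ge\frac12ds^2_{1,1}$ is a smooth flat conformal
metric there. Patching it to $ds^2_{1,1}$ with a cutoff function and applying
Fact~\ref{fact:huber}, we get $M^2=\Mbar\setminus\{p_1,\dots,p_n\}$. Near
$p_j$ we may assume $|\rho|<1$, because $1/\rho$ has the same spherical area.
Write $\rho=z^\mu g(z)$ with $0\le\mu<1$ and $g$ single-valued. Since
$|g|<|z|^{-\mu}$, the function $g$ is holomorphic at $0$. So $|\rho'|^2$ is
integrable near $0$, and $f$ is of finite type by \eqref{eq:curv}.

Now let $f$ be weakly complete and of finite type. By Fact~\ref{fact:huber}
and Lemma~\ref{lem:limit}, $M^2=\Mbar\setminus\{p_1,\dots,p_n\}$ and $|\rho|$
has a limit at each $p_j$. If $e^{2t}$ is none of these $n$ limits, then
\eqref{eq:dst} gives a constant $c>0$ such that
\[
   ds_t^2\ge\frac{(e^t-e^{-t}|\rho|)^2}{1+|\rho|^2}\,ds^2_{1,1}
   \ge c\,ds^2_{1,1}
\]
outside a compact set. Then $ds_t^2+\chi\,ds^2_{1,1}$ is a complete metric for
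any compactly supported smooth $\chi\ge0$ equal to $1$ on that set.
\end{proof}

\section{p-fronts and caustics}\label{sec:caustic}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
As in \cite{KRUY}, we glue local complex structures. Those given by
Fact~\ref{fact:rep} agree on overlaps by Lemma~\ref{lem:unique}, whatever the
signs of the local normals. So the domain is a Riemann surface.
\end{proof}

By Lemma~\ref{lem:unique}, reversing the normal exchanges $|\omega|$ with
$|\theta|$ and $G$ with $G_*$. Thus $ds^2_{1,1}$ is well defined for a flat
p-front. If the normal is not single-valued around a puncture, regularity
there is understood on the double cover of the punctured disc.

From now on $f$ is a flat front with $Q\not\equiv0$, so that its umbilics are
isolated. We derive Roitman's lift of the caustic \cite{R}, following
\cite[Section~5]{KRSUY}. On the universal cover of $\Mca$ put
\[
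   F=\E\,D(\rho^{1/4}),\qquad \eta=\tfrac14\,d\log\rho,\qquad
   \sigma=\rho^{1/2}\omega .
\]
Then $\sigma^2=Q$, the form $\eta$ is single-valued on $\Mca$, and the column
ratios of $F$ are $G$ and $G_*$. Since $e^{2t(p)}=|\rho(p)|$, we have
$C_f=FF^*$. By \eqref{eq:gauge},
\begin{equation}\label{eq:F}
   F^{-1}dF=\begin{pmatrix}\eta&\sigma\\ \sigma&-\eta\end{pmatrix}.
\end{equation}
A constant unitary matrix makes this off-diagonal:
\begin{equation}\label{eq:Ec}
   \Ec=FP,\qquad P=\frac1{\sqrt2}\begin{pmatrix}1&i\\ i&1\end{pmatrix},\qquad
   \Ec^{-1}d\Ec=\begin{pmatrix}0&\sigma+i\eta\\ \sigma-i\eta&0\end{pmatrix}.
\end{equation}
As $\sigma$ has no zeros, $\Ec$ is an immersion, and $C_f=\Ec\Ec^*$.

When $\E$ is multiplied by $D(e^{is})$, the function $\rho$ is multiplied by
$e^{-4is}$. Hence
\begin{equation}\label{eq:mono}
   \text{continuation along a loop changes $F$ to $FD(\zeta)$ with
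   $\zeta^4=1$.}
\end{equation}
Since $P^{-1}D(i)P$ is off-diagonal and unitary, this changes the normal
$\Ec e_3\Ec^*$ at most by a sign. So $C_f$ is a flat p-front with lift $\Ec$
and canonical forms $\omegac=\sigma-i\eta$, $\thetac=\sigma+i\eta$. (The lift
in \cite[Section~6]{KRUY} is $\Ec D(e^{\pi i/4})$, which has the same Gauss
maps and the same metric.) The metrics that define weak completeness of $f$
and of $C_f$ are
\begin{equation}\label{eq:metrics}
   ds^2_{1,1}=\bigl(|\rho|+|\rho|^{-1}\bigr)|Q|,\qquad
   \dsc=|\omegac|^2+|\thetac|^2=2\bigl(|Q|+|\eta|^2\bigr).
\end{equation}

\section{Ends of caustics}\label{sec:end}
A matrix in $\SL(2,\C)$ is determined by its column ratios up to one scalar.
We use this in the following form.

\begin{lemma}\label{lem:factor}
Let $B$ be a holomorphic map from the universal cover of $U^*$ to $\SL(2,\C)$
whose column ratios are single-valued and meromorphic at $0$. Then
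$B=A\,D(\lambda)$, where $A\colon U^*\to\SL(2,\C)$ is holomorphic with at most
a pole at $0$. If the two ratios differ at $0$, then $A$ can be taken
holomorphic at $0$.
\end{lemma}
\begin{proof}
Represent the two ratios by nowhere vanishing holomorphic column vectors
$a,b$ on a neighborhood of $0$, and take $A=\bigl(a,\ b/\det(a,b)\bigr)$.
\end{proof}

Whenever we apply this lemma, $\alpha,\beta,\gamma$ denote the entries of
$A^{-1}dA$ as in \eqref{eq:gauge}. They are meromorphic at $0$.

Let $p$ be any puncture of $\Mca$, and $z$ a coordinate centered at $p$. It
does not matter whether $p$ is an umbilic or an end of $f$. By
\eqref{eq:mono}, $F$ and $\Ec$ are single-valued functions of $w=z^{1/4}$. A
function of $z$ or of $\sqrt z$ is meromorphic at $0$ exactly when it is so
as a function of $w$. Hence regularity can be tested in the variable $w$.

\begin{proposition}\label{prop:reg}
The following are equivalent.
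\begin{enumerate}
\item[(a)] $G$ and $G_*$ are meromorphic at $p$.
\item[(b)] $F$, or equivalently $\Ec=FP$, is meromorphic at $w=0$.
\item[(c)] The end $p$ of $C_f$ is regular, and $\dsc$ has finite total
 curvature near $p$.
\end{enumerate}
When they hold, $\eta$ is meromorphic at $p$.
\end{proposition}
\begin{proof}
Assume (b). Then the column ratios of $F$ and $\Ec$, the form $\eta$ and the
ratio $\rhoc=\thetac/\omegac$ are all meromorphic at $w=0$. In particular
$\rhoc$ has finite spherical area near $0$. This gives (a), (c) and the last
assertion.

Assume (a). In the variable $w$, write $F=A\,D(\lambda)$ by
Lemma~\ref{lem:factor}. Then $\lambda$ is single-valued. Comparing
\eqref{eq:gauge} with \eqref{eq:F} gives
$\lambda^{-2}\beta=\lambda^2\gamma=\sigma\neq0$. So $\lambda^4=\beta/\gamma$
is meromorphic at $0$, hence so is $\lambda$, and (b) holds.

Assume (c). In the same way write $\Ec=A\,D(\lambda)$. If $\omegac$ or
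$\thetac$ vanishes identically, then one column of $\Ec$ is constant by
\eqref{eq:Ec}, so $\lambda$ is meromorphic at $0$. Otherwise
\eqref{eq:gauge} gives $\lambda^4=\beta/(\gamma\rhoc)$. Here $\rhoc$ is a
single-valued meromorphic function on the punctured $w$-disc, of finite
spherical area by \eqref{eq:curv}. If it were not meromorphic at $0$, it would
take all but at most two values infinitely often, by Picard's theorem, and its
area would be infinite. So $\lambda$ is again meromorphic at $0$, and (b)
holds.
\end{proof}

\begin{proposition}\label{prop:comp}
Suppose that $G$ and $G_*$ are meromorphic at $p$. Then $\dsc$ is complete at
$p$ if and only if $p$ is a weakly complete end, an umbilic or a hidden
umbilic of $f$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:reg}, $\eta$ is meromorphic at $p$. If it has a pole,
then $\dsc\ge2|\eta|^2\ge c\,|dz/z|^2$ for some $c>0$, so $\dsc$ is complete
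at $p$.

Suppose first that $ds^2_{1,1}$ is complete at $p$. If $\eta$ has no pole,
then $\log|\rho|$ is bounded near $p$, and \eqref{eq:metrics} gives
$\dsc\ge c\,ds^2_{1,1}$ for some $c>0$. So $\dsc$ is complete at $p$, pole or
no pole.

Suppose next that some path tending to $p$ has finite $ds^2_{1,1}$-length. By
\eqref{eq:lift}, $ds^2_{1,1}$ is the pull-back under $\E$ of a left-invariant
Riemannian metric on $\SL(2,\C)$, and such a metric is complete. So $\E$
converges along the path to a matrix in $\SL(2,\C)$, whence $G(p)\ne G_*(p)$.
By Lemma~\ref{lem:factor}, $\E=A\,D(\lambda)$ with $A$ holomorphic at $p$. By
\eqref{eq:gauge}, $d\log\lambda=-\alpha$ is holomorphic at $p$ too. Thus $\E$
extends holomorphically across $p$, and so do $\omega$, $\theta$ and $Q$. By
\eqref{eq:metrics}, $\dsc$ is now complete at $p$ exactly when
$\eta=\frac14d\log(\theta/\omega)$ has a pole, that is, when $\omega$ and
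$\theta$ have different orders at $p$. For $p\notin M^2$ this is the
definition of a hidden umbilic. For an umbilic $p\in M^2$ it always holds,
since exactly one of $\omega,\theta$ vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Clearly (1) implies (1$'$), and (1$'$) implies (1) if there is no hidden
umbilic. So it suffices to show that (1$'$) and (2) are equivalent.

Assume (1$'$). Lemma~\ref{lem:factor}, applied to $\E$ at $p_j$, and
\eqref{eq:gauge} show that $Q=\beta\gamma$ is meromorphic there. So $Q$ has
finitely many zeros, and $S=\Mbar\setminus\Mca$ is finite.
Propositions~\ref{prop:reg} and~\ref{prop:comp}, applied at each point of $S$,
give (2).

Assume (2). By Fact~\ref{fact:huber} there is a biholomorphism
$\iota\colon\Mca\to\Mbar\setminus S$ with $\Mbar$ compact and $S$ finite. As
$x$ tends to an umbilic $q$, it leaves every compact subset of $\Mca$, so
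$\iota(x)$ approaches $S$. Since punctured discs about $q$ are connected,
$\iota(x)$ tends to a single point of $S$. Hence $\iota$ extends
holomorphically to $M^2$. The extension is injective, being an open map that
is injective on $\iota^{-1}(\Mbar\setminus S)=\Mca$. Thus
$M^2=\Mbar\setminus\{p_1,\dots,p_n\}$ with $p_j\in S$.
Propositions~\ref{prop:reg} and~\ref{prop:comp}, applied at each $p_j$, give
(1$'$).
\end{proof}

We close by showing that the proviso in Theorem~\ref{thm:C} cannot be dropped.

\begin{example}\label{ex}
Let $k\ne l$ be positive integers and $N=k+l$. On the universal cover of
$M^2=\{z\in\C\,;\,z\ne0,\ z^N\neq1\}$, fix a branch of $\log(z^N-1)$ and put
\[
   \E=\begin{pmatrix}z^k&1\\ 1&z^l\end{pmatrix}
      \begin{pmatrix}(z^N-1)^{-k/N}&0\\ 0&(z^N-1)^{-l/N}\end{pmatrix}.
\]
Then $\det\E=1$, the monodromy is diagonal and unitary, and $\E^{-1}d\E$ is
off-diagonal with
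\[
   \omega=-kz^{k-1}(z^N-1)^{-2k/N}dz,\qquad
   \theta=-lz^{l-1}(z^N-1)^{-2l/N}dz .
\]
So $f=\E\E^*$ is a flat front on $M^2$, with $G=z^k$ and $G_*=z^{-l}$. (The
caustic for $(k,l)=(3,5)$ is pictured in \cite{KRUY}.) At the $N$-th roots of
unity $Q$ has double poles, so $ds^2_{1,1}\ge2|Q|$ is complete there. At $0$
and at $\infty$ the lift extends holomorphically, and $\omega,\theta$ have
orders $k-1$ and $l-1$. These two points are hidden umbilics. Hence $f$
satisfies (1$'$) and (2), but not (1).

For $(k,l)=(1,2)$ the two points are ordinary umbilics and can be restored to
the domain. For $(k,l)=(2,3)$ they are branch points, so the extension of $f$
across them is not a front.
\end{example}

\end{document}
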